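# A short proof of the Andruskiewitsch–Schneider classification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of finite-dimensional pointed Hopf algebras whose group of group-likes is abelian of order prime to 210. The inputs are basic facts on pointed Hopf algebras, the diamond lemma, and textbook facts on quantum groups with generic parameter. No classification of Nichols algebras is used, and no theorem on quantum groups at roots of unity is quoted. We also show that the existence half of the published theorem needs a correction at third roots of unity, and we prove the corrected statement.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero, and $\Gamma$ is a finite abelian group.

A *datum* $\mathcal D$ consists of $g_i\in\Gamma$ and $\chi_i\in\widehat\Gamma$ for $1\le i\le\theta$, and a Cartan matrix $(a_{ij})$ of finite type, such that the numbers $q_{ij}=\chi_j(g_i)$ satisfy
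$$q_{ij}q_{ji}=q_{ii}^{a_{ij}},\qquad q_{ii}\ne1.$$
We require the order $N_i$ of $q_{ii}$ to be odd, and prime to 3 on components of type $G_2$. It is then a constant $N_J$ on each connected component $J$. Write $i\sim j$ if $i,j$ lie in the same component. For $\gamma=\sum n_i\alpha_i$ put $g_\gamma=\prod g_i^{n_i}$ and $\chi_\gamma=\prod\chi_i^{n_i}$. Let $\Phi^+$ be the set of positive roots, and put $N_\alpha=N_J$ if $\alpha$ is supported on $J$.

*Linking parameters* are scalars $\lambda_{ij}$ ($i<j$, $i\nsim j$) that vanish if $g_ig_j=1$ or $\chi_i\chi_j\neq\varepsilon$. *Root vector parameters* are scalars $\mu_\alpha$ ($\alpha\in\Phi^+$) that vanish if $g_\alpha^{N_\alpha}=1$ or $\chi_\alpha^{N_\alpha}\ne\varepsilon$.

The algebra $u(\mathcal D,\lambda,\mu)$ is generated by the group $\Gamma$ and $x_1,\dots,x_\theta$, with $gx_ig^{-1}=\chi_i(g)x_i$ and
$$\begin{aligned}
(\operatorname{ad}x_i)^{1-a_{ij}}x_j&=0 &&(i\ne j,\ i\sim j) &&\text{(Serre relations)},\\
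x_ix_j-q_{ij}x_jx_i&=\lambda_{ij}(1-g_ig_j) &&(i<j,\ i\nsim j) &&\text{(linking relations)},\\
x_\alpha^{N_\alpha}&=u_\alpha(\mu) &&(\alpha\in\Phi^+) &&\text{(root vector relations)}.
\end{aligned}$$
The coproduct is $\Delta g=g\otimes g$, $\Delta x_i=g_i\otimes x_i+x_i\otimes1$. The root vectors $x_\alpha$ and the elements $u_\alpha(\mu)\in k\Gamma$ are those of [AS]. We construct them in §§4–5.

**Theorem** (Andruskiewitsch–Schneider [AS, Theorem 0.1]).

1. *$u(\mathcal D,\lambda,\mu)$ is a pointed Hopf algebra with group of group-likes $\Gamma$, of dimension $|\Gamma|\prod_{\alpha\in\Phi^+}N_\alpha$.*
2. *Let $A$ be a finite-dimensional pointed Hopf algebra such that $\Gamma=G(A)$ is abelian and all prime divisors of $|\Gamma|$ exceed 7. Then $A\cong u(\mathcal D,\lambda,\mu)$ for some $\mathcal D,\lambda,\mu$.*

**A necessary correction.** Call a component $J$ *exceptional* if $N_J=3$ and $J$ has type $B_n$ or $C_n$ with $n\ge3$, or type $F_4$. For these components part (1) is false as printed in [AS]; §7 gives counterexamples. On such a component, "Serre relations" must be read as "all relations of the De Concini–Kac algebra $R_J$" defined in §4. With this reading we prove (1) for all data. For all other data, and throughout part (2), we prove the statement exactly as printed. Extra relations in these cases already appear in Angiono's presentations of Nichols algebras ([An]; see [ASa, §4.6]).

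### Previous proofs

The proof in [AS] rests on:

- Heckenberger's classification of rank two Nichols algebras;
- his Weyl groupoid [H1], which uses Kharchenko's PBW theorem;
- results of Lusztig, De Concini–Procesi, Rosso and Müller at roots of unity;
- the authors' earlier theorems on linking and on lifting Serre relations.

The rank two theory was later streamlined [H2, CH]. Grunenfelder–Mastnak [GM] and Masuoka [Ma] realized the algebras $u(\mathcal D,\lambda,\mu)$ as cocycle deformations, and [BGM] gives a geometric realization of liftings of Cartan type. The strongest known result covers all finite abelian groups. It combines Heckenberger's full classification [H3], Angiono's presentation and generation theorems [An], and the lifting theorem of Angiono–García Iglesias [AG]. The book [HS] gives a systematic account of the underlying theory. Every earlier proof that I know uses a classification list of Nichols algebras.

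### What is new

Apart from the correction, the contribution is the proof. It has three main simplifications.

- **No list and no Kharchenko theorem.** Each root contributes a factor of the Hilbert polynomial, so there are finitely many roots. One inequality then forces Cartan type (Proposition 2). The same factors identify the Nichols algebra with the small quantum group.
- **No separate proof of generation in degree one.** A single lifting statement is applied to $A$ and to $(\operatorname{gr}A)^*$, and the dimensions are compared (§6).
- **A closed formula for $\mu$.** The recursive computations of [AS, §2.2] are replaced by a convolution inverse (Lemma 6).

Several ingredients are borrowed, and all of them are proved below. Lemma 1 and its method are Heckenberger's [H1]. The rank two recursion is the one studied in [CH], and our inequality is of the kind in Worpitzky's criterion for continued fractions. The statements of §4 are classical [DK, DP]. For Lemma 5 compare [Ma, §2]. Conjugation by characters is used in [GM]. The degree computations in Proposition 7 and the idea of dualizing come from [AS, §§5–6]. We do not treat the variant [AS, Theorem 6.2] or the isomorphism problem [AS, §7].

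## 2. Standard facts

**Nichols algebras** (see [AS1, HS]). Let $q$ be a bicharacter on $Q=\bigoplus\mathbb Z\alpha_i$. Put $q_{ij}=q(\alpha_i,\alpha_j)$, $\tilde q(\alpha,\beta)=q(\alpha,\beta)q(\beta,\alpha)$ and $\tilde q_{ij}=q_{ij}q_{ji}$. Let $N_\beta$ be the order of $q(\beta,\beta)$, and let $(n)_t=1+t+\dots+t^{n-1}$. We write $|r|$ for the degree of a homogeneous element.

The free algebra $T$ on primitive elements $x_i$ of degree $\alpha_i$ is a braided Hopf algebra. Put $(\operatorname{ad}x_i)r=x_ir-q(\alpha_i,|r|)rx_i$. Let $\partial_ir$ and $\partial'_ir$ be the coefficients of $x_i\otimes(\cdot)$ and $(\cdot)\otimes x_i$ in $\Delta r$. Then $\partial_i\partial_j'=\partial_j'\partial_i$, and
$$\partial_i(rs)=\partial_i(r)s+q(|r|,\alpha_i)\,r\,\partial_is,\qquad
\partial'_i(rs)=q(\alpha_i,|s|)\,\partial'_i(r)s+r\,\partial'_is. \tag{1}$$

The Nichols algebra $\mathfrak B$ is the quotient of $T$ by the largest proper graded ideal stable under all $\partial_i'$, or equivalently under all $\partial_i$. Only the scalars in $\mathfrak B$ are killed by all $\partial_i'$, or by all $\partial_i$. Any subset of the $x_i$ generates its own Nichols algebra. If $\dim\mathfrak B<\infty$, then $q_{ii}$ has finite order $N_i>1$ and $x_i^{N_i}=0$.

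If $\tilde q_{ij}=q_{ii}^{a_{ij}}$, the Serre element $s_{ij}=(\operatorname{ad}x_i)^{1-a_{ij}}x_j$ is primitive in $T$. The $q$-binomial theorem gives
$$(\operatorname{ad}x_i)^{N_i}r=x_i^{N_i}r-q(N_i\alpha_i,|r|)\,rx_i^{N_i}. \tag{2}$$

**The coradical filtration** (see [Mo, Chapter 5], [AS1]). Let $A$ be a finite-dimensional pointed Hopf algebra with $G(A)=\Gamma$. Say that $p\in A$ has *type* $(g,\chi)$ if $\Delta p=g\otimes p+p\otimes 1$ and $hph^{-1}=\chi(h)p$ for all $h\in\Gamma$. If such a $p$ lies in $k\Gamma$, it is a multiple of $1-g$, and it is zero unless $\chi=\varepsilon$.

An *independent family* is a family of elements $p_i$, of types $(g_i,\chi_i)$, that is linearly independent modulo $k\Gamma$. Its braiding is $q_{ij}=\chi_j(g_i)$. By the Taft–Wilson theorem, there is an independent family such that the $p_ig$ ($g\in\Gamma$) form a basis of $A_1/A_0$.

Let $A'$ be the Hopf subalgebra generated by $\Gamma$ and any independent family. The classes of the $p_i$ in $\operatorname{gr}A'$ generate their Nichols algebra $\mathfrak B$, and $\operatorname{gr}A'\supseteq\mathfrak B\#k\Gamma$. Hence
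$$\dim A'\ge|\Gamma|\dim\mathfrak B. \tag{3}$$

**Generic quantum groups** (see [L], [J, Chapters 4, 6, 8]). For a connected Cartan matrix of finite type, put $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $\min d_i=1$, and $v_i=v^{d_i}$. The quantum group over $k(v)$, with generators $E_i,F_i,K_i^{\pm1}$, has a triangular decomposition $\mathbf U=\mathbf U^-\otimes\mathbf U^0\otimes\mathbf U^+$. Here $\mathbf U^+=T/(s_{ij})$ for the braiding $v^{(\alpha,\beta)}$. By [L, 3.1.6],
$$rF_i-F_ir=\frac{(\partial_i'r)K_i-K_i^{-1}\partial_ir}{v_i-v_i^{-1}}\qquad(r\in\mathbf U^+). \tag{4}$$

Lusztig's automorphisms $\mathsf T_i^{\pm1}$ are given on generators by formulas whose only denominators are powers of $v$ and the factorials $[m]_{v_i}!$ with $m\le -a_{ij}$. One has $\mathsf T_i^{-1}E_i=-K_i^{-1}F_i$. For a reduced word $(i_1,\dots,i_n)$, the root vectors $\mathsf T_{i_1}\cdots\mathsf T_{i_{l-1}}E_{i_l}$ lie in $\mathbf U^+$. For a reduced word of the longest element we denote them by $E_\alpha$ ($\alpha\in\Phi^+$). Their ordered monomials form a basis of $\mathbf U^+$.

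## 3. Finite dimension forces finite Cartan type

Fix $q$. For any basis $\Pi$ of $Q$, let $\mathfrak B(\Pi)$ be the Nichols algebra with one generator of each degree in $\Pi$. Assume that it is finite-dimensional, and put
$$H_\Pi=\sum_\gamma\dim\mathfrak B(\Pi)_\gamma\,t^\gamma\in\mathbb Z[Q].$$

Write $\Pi=\{\alpha_i\}$ and let $i\ne j$. If $\tilde q_{ij}=q_{ii}^{-m}$ with $0\le m<N_i$, put $m_{ij}=m$. If there is no such $m$, put $m_{ij}=N_i-1$. Call $\Pi$ *Cartan* if the first case holds for all $i\ne j$.

The *reflection of $\Pi$ at $\alpha_i$* is the basis $\Pi'$ given by
$$\alpha_i'=-\alpha_i,\qquad\alpha_j'=\alpha_j+m_{ij}\alpha_i\quad(j\ne i).$$
Since $\tilde q(\alpha_i',\alpha_j')=q_{ii}^{-2m_{ij}}\tilde q_{ij}^{-1}$, we have $m_{ij}'=m_{ij}$. So reflecting $\Pi'$ at $\alpha_i'$ returns $\Pi$.

**Lemma 1.** *$H_\Pi$ is divisible by $(N_i)_{t^{\alpha_i}}$. The algebra $\mathfrak B(\Pi')$ is finite-dimensional, and $H_{\Pi'}=t^{-(N_i-1)\alpha_i}H_\Pi$.*

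*Proof.* Write $\mathfrak B=\mathfrak B(\Pi)$, $x=x_i$, $N=N_i$ and $y_{j,m}=(\operatorname{ad}x)^mx_j$ for $j\neq i$. By (1) and induction, $\partial'_ly_{j,m}=0$ for $l\neq j$, and
$$\partial_j'y_{j,m}=\prod_{n=0}^{m-1}(1-q_{ii}^n\tilde q_{ij})\;x^m,\qquad
\partial_iy_{j,m}=(m)_{q_{ii}}(1-q_{ii}^{m-1}\tilde q_{ij})\,y_{j,m-1}. \tag{5}$$
Hence $y_{j,m_{ij}+1}=0$, and both scalars in (5) are nonzero for $1\le m\le m_{ij}$.

The subalgebra $L$ generated by the $y_{j,m}$ is stable under $\operatorname{ad}x$ and $\partial_i$, and is killed by $\partial_i'$. Therefore $\mathfrak B=\sum_{n<N}Lx^n$. The sum is direct because $\partial_i'(rx^n)=(n)_{q_{ii}}rx^{n-1}$ for $r\in L$. Thus $H_\Pi=H_L\cdot(N)_{t^{\alpha_i}}$, where $H_L$ is the Hilbert polynomial of $L$.

Form the Ore extension $\mathfrak B[\xi]$ with $|\xi|=-\alpha_i$ and
$$\xi r=q(|r|,\alpha_i)\,r\xi+\partial_ir. \tag{6}$$
By (5), its subalgebra $C=L[\xi]$ is generated by $x_i'=\xi$ and the $x_j'=y_{j,m_{ij}}$, whose degrees form $\Pi'$. We construct operators $D_j$ on $C$ with
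$$D_j(rs)=q(\alpha_j',|s|)D_j(r)s+rD_j(s),\qquad D_jx_l'=\delta_{jl}.$$

For $j=i$ take $D_ir=rx-q(\alpha_i,|r|)^{-1}xr$. This is a multiple of $\operatorname{ad}x$ in each degree, and $D_i\xi=1$ by (6).

For $j\ne i$ and $r\in L$, we have $\partial_j'r\in\bigoplus_{n\le m_{ij}}Lx^n$. Let $D_jr$ be the coefficient of $x^{m_{ij}}$. Modulo lower powers of $x$, we have $x^nr\equiv q(n\alpha_i,|r|)rx^n$ and $\partial_i(rx^n)\equiv(\partial_ir)x^n$. The first congruence gives the Leibniz rule on $L$. The second gives $D_j\partial_i=\partial_iD_j$. Hence setting $D_j\xi=0$ is compatible with (6), and $D_j$ extends to $C$. By (5), we can rescale it so that $D_jx_l'=\delta_{jl}$.

By the definition of a Nichols algebra, $C$ maps onto $\mathfrak B(\Pi')$. Since $\xi^N\mapsto0$, we get the coefficientwise inequality
$$H_{\Pi'}\le H_L\cdot(N)_{t^{-\alpha_i}}=t^{-(N-1)\alpha_i}H_\Pi .$$
Exchanging $\Pi$ and $\Pi'$ gives equality. ∎

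**Proposition 2.** *Let $\mathfrak B(\Pi)$ be finite-dimensional.*

*(a) If $\Pi$ is Cartan, then the matrix with $a_{ii}=2$ and $a_{ij}=-m_{ij}$ is of finite type, and $\dim\mathfrak B(\Pi)\ge\prod_{\alpha\in\Phi^+}N_\alpha$.*

*(b) If all $q_{ij}$ are roots of unity of order prime to 6, then $\Pi$ is Cartan.*

*Proof.* Call $\beta$ a *root* if it belongs to a basis obtained from $\Pi$ by successive reflections. By Lemma 1, $(N_\beta)_{t^\beta}$ divides $H_\Pi$ in the factorial ring $\mathbb Z[Q]$. This divisor is a non-unit of content 1, and its irreducible factors over $\mathbb C$ have the form $t^\beta-\omega$. So the divisors attached to roots $\beta\neq\pm\beta'$ are coprime.

Consequently **there are finitely many roots**. Moreover, setting $t=1$ shows that $\prod N_\beta$, taken over the roots up to sign, divides $\dim\mathfrak B(\Pi)$.

(a) Let $W$ be generated by the maps $s_i\colon\alpha_j\mapsto\alpha_j-a_{ij}\alpha_i$. If $s_i\beta=\beta-n\alpha_i$, then $\tilde q(\alpha_i,\beta)=q_{ii}^n$, and so $q(s_i\beta,s_i\beta)=q(\beta,\beta)$. Thus $W$ preserves this quadratic form, and hence also $\tilde q$. It follows that the bases obtained from $\Pi$ are the $w\Pi$ with $w\in W$, and that they are all Cartan with the same matrix.

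There are finitely many roots, so $W$ is finite. For a $W$-invariant scalar product we have $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. So the matrix is of finite type, and the roots are the elements of $\pm\Phi^+$. This proves (a), and shows that our two uses of $N_\alpha$ agree.

(b) We may assume that the rank is two. Suppose $\Pi$ is not Cartan. Reflections are reversible and preserve the Cartan property, so no basis obtained from $\Pi$ is Cartan. In each such basis $\tilde q_{12}\ne1$, so $m_{12},m_{21}\ge1$. One of these two numbers equals $N_\beta-1$ for some root $\beta$, and $N_\beta\geq5$. Thus $m_{12}m_{21}\ge4$ in every such basis.

Put $\beta_0=-\alpha_2$ and $\beta_1=\alpha_1$. Reflecting $\{-\beta_{n-1},\beta_n\}$ at $\beta_n$ gives $\{-\beta_n,\beta_{n+1}\}$, where
$$\beta_{n+1}=c_n\beta_n-\beta_{n-1}.$$
The two integers attached to the new basis are $c_n$ and $c_{n+1}$, so $c_nc_{n+1}\ge4$.

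Write $\beta_n=a_n\alpha_1+b_n\alpha_2$. We claim that $a_{n+1}\ge c_na_n/2>0$ for $n\ge1$. This holds for $n=1$, since $a_1=1$ and $a_2=c_1$. Inductively,
$$a_{n+2}=c_{n+1}a_{n+1}-a_n\ge\Big(c_{n+1}-\frac2{c_n}\Big)a_{n+1}\ge\frac{c_{n+1}}2\,a_{n+1}.$$
The recursion also gives $a_nb_{n+1}-a_{n+1}b_n=1$. So the slopes $b_n/a_n$ strictly increase, and there are infinitely many roots. This is a contradiction. ∎

## 4. One connected component

Fix a component $J$ of a datum, and put $N=N_J$. Then $N\ge1-a_{ij}$ for $i,j\in J$, so $m_{ij}=-a_{ij}$.

Let $\zeta$ be the square root of order $N$ of $q_{ii}$, where $\alpha_i$ is short. The equations $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$ give $q_{jj}=\zeta^{2d_j}$ for all $j\in J$. Hence $q(\alpha,\beta)\zeta^{-(\alpha,\beta)}$ is alternating, and equals $\sigma(\alpha,\beta)/\sigma(\beta,\alpha)$ for some bicharacter $\sigma$.

Multiplying products by $\sigma$ and coproducts by $\sigma^{-1}$ turns a graded Hopf algebra with braiding $\zeta^{(\alpha,\beta)}$ into one with braiding $q$. This *twist* changes monomials, braided commutators, and the values of $\partial_i,\partial_i'$ only by nonzero scalars. So in this section and in §7 we may assume $q(\alpha,\beta)=\zeta^{(\alpha,\beta)}$.

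Let $\mathcal O$ be the local ring of $k[v]$ at $v=\zeta$. Let $U_{\mathcal O}$, $U_{\mathcal O}^\pm$ and $U_{\mathcal O}^0$ be the $\mathcal O$-subalgebras of $\mathbf U$ on the usual generators, without divided powers. The denominators in (4) and in the formulas for $\mathsf T_i^{\pm1}$ are units of $\mathcal O$. Therefore $U_{\mathcal O}=U_{\mathcal O}^-\otimes U_{\mathcal O}^0\otimes U_{\mathcal O}^+$, and this algebra is stable under all $\mathsf T_i^{\pm1}$.

Define $R_J=T_J/I_J$ to be the twist of $U_{\mathcal O}^+\otimes_{\mathcal O}k$, where $T_J=k\langle x_j:j\in J\rangle$. It is a graded braided Hopf algebra, so $I_J$ is stable under all $\partial_j$ and $\partial_j'$. Unless $J$ is exceptional, $I_J$ is generated by the Serre elements (Proposition 8).

Let $x_\alpha\in R_J$ be any nonzero multiple of the image of $E_\alpha$. The iterated braided commutators used in [AS] are such multiples. Put $z_\alpha=x_\alpha^N$.

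**Lemma 3.** *The ordered monomials in the $x_\alpha$ form a basis of $R_J$. For $i\in J$ we have $(\operatorname{ad}x_i)z_\alpha=0$ and $\partial_iz_\alpha=\partial_i'z_\alpha=0$.*

*Proof.* Let $r$ be a $k(v)$-combination of the ordered monomials attached to a reduced word $(i_1,\dots,i_n)$. We claim that if $r\in U_{\mathcal O}$, then its coefficients lie in $\mathcal O$.

Write $r=\sum_aE_{i_1}^a\mathsf T_{i_1}(r_a)$, where $r_a\in\mathbf U^+$ is a combination of the monomials for $(i_2,\dots,i_n)$. Then
$$\mathsf T_{i_1}^{-1}r=\sum_a(-K_{i_1}^{-1}F_{i_1})^ar_a\in U_{\mathcal O}.$$
The triangular decomposition gives $r_a\in U_{\mathcal O}$, and the claim follows by induction on $n$. This proves the basis statement.

In $U_{\mathcal O}\otimes k$, the element $E_i^N$ is central by (2), (4) and the Serre relations. Applying the automorphisms $\mathsf T_j$ shows that each $E_\alpha^N$ is central. By (4) and the triangular decomposition, it is then killed by $\partial_i$ and $\partial_i'$. ∎

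Let $Z_J$ be the subalgebra generated by the $z_\alpha$. From now on, $x^b$ denotes an ordered monomial in the $x_\alpha$ with exponents $b_\alpha<N_\alpha$, and $z^c$ denotes any ordered monomial in the $z_\alpha$. By Lemma 3, the $x^bz^c$ form a basis of $R_J$.

**Lemma 4.** *$R_J/(z_\alpha)_\alpha$ is the Nichols algebra $\mathfrak B$ of $J$, and $Z_J$ is a braided Hopf subalgebra of $R_J$.*

*Proof.* The quotient has basis $\{x^b\}$, and the $\partial_i'$ descend to it. So it maps onto $\mathfrak B$. This map is bijective by Proposition 2(a).

Next we show that $Z_J=\bigcap_i\ker\partial_i$. The inclusion $\subseteq$ follows from Lemma 3. Let $r=\sum_cr_cz^c$ be a homogeneous element of the intersection, with each $r_c$ in the span of the $x^b$. After subtracting an element of $Z_J$, we may assume that no $r_c$ has a constant term.

Suppose $r\neq0$, and choose $c$ minimal with $r_c\ne0$. The coefficient of $z^c$ in $0=\partial_ir$ shows that the image of $r_c$ in $\mathfrak B$ is killed by all $\partial_i$. This image is therefore zero, so $r_c=0$, a contradiction.

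Since $(\partial_i\otimes\mathrm{id})\Delta=\Delta\partial_i$, it follows that $\Delta Z_J\subseteq Z_J\otimes R_J$. The same argument with $\partial_i'$ gives $\Delta Z_J\subseteq R_J\otimes Z_J$. So $Z_J$ is a connected graded sub-bialgebra, and hence a Hopf subalgebra. ∎

## 5. Proof of part (1)

Let $J_1,\dots,J_n$ be the components. Let $U=U(\mathcal D,\lambda)$ be the quotient of $T\#k\Gamma$ by the linking relations and the ideals $I_J$. It is a Hopf algebra, because the linking relations are skew-primitive.

**Lemma 5.** *Multiplication $R_{J_1}\otimes\dots\otimes R_{J_n}\otimes k\Gamma\to U$ is bijective. In $U$ we have $(\operatorname{ad}x_i)z_\alpha=0$ for all $i$ and $\alpha$.*

*Proof.* First impose only the linking relations, and call the result $\widetilde U$. With $\lambda_{ji}=-q_{ji}\lambda_{ij}$, these relations read
$$x_ix_j=q_{ij}x_jx_i+c_{ij},\qquad c_{ij}=\lambda_{ij}(1-g_ig_j),$$
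for all $i\nsim j$. We use them to sort letters by component, and we move group elements to the right.

We check the overlaps in the diamond lemma [B]. Those involving group elements resolve because $c_{ij}\neq0$ implies $\chi_i\chi_j=\varepsilon$. For $i,j,l$ in three different components, the two reductions of $x_ix_jx_l$ differ by
$$(c_{ij}x_l-q_{il}q_{jl}x_lc_{ij})+(q_{ij}x_jc_{il}-q_{jl}c_{il}x_j)+(q_{ij}q_{il}c_{jl}x_i-x_ic_{jl}).$$
If $c_{ij}\ne0$, then $q_{il}q_{jl}=(q_{li}q_{lj})^{-1}=1$, so $x_l$ commutes with $c_{ij}$ and the first bracket vanishes. The other two vanish in the same way. Hence
$$\widetilde U=T_{J_1}\otimes\dots\otimes T_{J_n}\otimes k\Gamma.$$

For $r\in T_J$ and $i\notin J$, we have in $\widetilde U$
$$(\operatorname{ad}x_i)r=\sum_{j\in J}\lambda_{ij}\big(\partial_jr-g_i(\partial_j'r)g_j\big). \tag{7}$$
Indeed, both sides agree on generators. They obey the same Leibniz rule by (1), since $\lambda_{ij}\ne0$ implies $q(|r|,\alpha_j)=q(|r|,\alpha_i)^{-1}=q(\alpha_i,|r|)$.

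The ideal $I_J$ is graded and stable under $\partial_j$ and $\partial'_j$. So (7) gives $(T_{J'}k\Gamma)\,I_J=I_J\,(T_{J'}k\Gamma)$ for every component $J'$. The ideal of $\widetilde U$ generated by $I_J$ is therefore $T_{J_1}\cdots I_J\cdots T_{J_n}k\Gamma$. This proves the first claim. The second follows from (7) and Lemma 3. ∎

Let $Z\subseteq U$ be generated by all the $z_\alpha$. By Lemmas 3–5, the span $Z\Gamma$ of the $z^cg$ is a Hopf subalgebra, and $U$ is a free right $Z\Gamma$-module on the $x^b$. For $z\in Z$ we have
$$\Delta z=\sum z'g_{|z''|}\otimes z'',$$
where $z\mapsto\sum z'\otimes z''$ makes $Z$ a connected $Q$-graded coalgebra.

Every degree $\gamma$ occurring in $Z$ lies in $\sum_i\mathbb ZN_i\alpha_i$. The Cartan condition therefore gives
$$\tilde q(\gamma,\alpha_i)=1\ \text{ for all }i,\qquad q(\gamma,\gamma)=1. \tag{8}$$

A *retraction* is a Hopf algebra map $\varphi\colon Z\Gamma\to k\Gamma$ that is the identity on $\Gamma$. Given $\varphi$, let $\tau(z)$ be the coefficient of $1\in\Gamma$ in $\varphi(z)$. Let $m$ be the convolution inverse of $\tau$ on the coalgebra $Z$, and put
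$$\mu_\alpha(\varphi)=-m(z_\alpha).$$

**Lemma 6.** *The map $\varphi\mapsto\mu(\varphi)$ is a bijection from retractions to families of root vector parameters. For homogeneous $z\in Z$, the element $\varphi(z)$ is central in $U$, and it vanishes if $\chi_{|z|}\ne\varepsilon$.*

*Proof.* For a functional $f$ on $Z$, put $\hat f(z)=f(z)g_{|z|}$. The map $f\mapsto\hat f$ respects convolution. In
$$\Delta\varphi(z)=\sum\varphi(z')g_{|z''|}\otimes\varphi(z''),$$
take the coefficient of $1$ in the second factor. This gives $\tau=\varphi*\hat\tau$, and hence
$$\varphi=\tau*\hat m,\qquad m*\varphi=\hat m. \tag{9}$$
For $z$ of nonzero degree, the second identity says
$$\varphi(z)=-m(z)(1-g_{|z|})-\sum_{|z'|,|z''|\ne0}m(z')\varphi(z''). \tag{10}$$
Taking the coefficient of $1$ in that identity, and using $m*\tau=\varepsilon$, shows that $m(z)=0$ if $|z|\neq0$ and $g_{|z|}=1$.

Conjugating by $\Gamma$ shows that $\varphi$ vanishes outside the subgroup of degrees $\gamma$ with $\chi_\gamma=\varepsilon$. So do $\tau$ and $m$. Thus $\mu(\varphi)$ is a family of root vector parameters. By (9), $\varphi(z)$ is a combination of elements $g_\gamma$, where $\gamma$ is a degree of $Z$ with $\chi_\gamma=\varepsilon$. These elements are central, because $\chi_i(g_\gamma)=\chi_\gamma(g_i)^{-1}=1$ by (8).

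The values of $m$ in degree $\gamma$ depend only on those of $\varphi$ in degrees $\le\gamma$. So (10) for $z=z_\alpha$, together with multiplicativity, determines $\varphi$ from $\mu(\varphi)$ by induction on the degree. This proves injectivity.

For surjectivity, take $\alpha$ with $\chi_\alpha^{N_\alpha}=\varepsilon$ and $g_\alpha^{N_\alpha}\ne1$, and take $c\in k$. Since $z_\alpha$ is central, there is an algebra map $f\colon Z\Gamma\to k$ with $f(\Gamma)=1$, $f(z_\alpha)=c$ and $f(z_\beta)=0$ for $\beta\ne\alpha$. Both $f$ and its convolution inverse vanish outside the degrees that are multiples of $N_\alpha\alpha$.

If $\varphi$ is a retraction, then so is $\varphi'=f*\varphi*f^{-1}$, with convolution now taken on $Z\Gamma$. It agrees with $\varphi$ in all degrees $\gamma\not\ge N_\alpha\alpha$, and
$$\varphi'(z_\alpha)=\varphi(z_\alpha)+c\,(1-g_\alpha^{N_\alpha}).$$
By (10), this adds $c$ to $\mu_\alpha$ and leaves $\mu_\beta$ unchanged for $\beta\not\ge\alpha$. Start from the retraction that kills all $z_\alpha$, and treat the roots in order of increasing height. This produces any prescribed $\mu$. ∎

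Let $\varphi_\mu$ be the retraction with parameters $\mu$, and put $u_\alpha(\mu)=\varphi_\mu(z_\alpha)$. These are exactly the elements defined in [AS, §2.2]. Indeed, (10) is the recursion used there, with scalars $-m(z^c)$, and these scalars satisfy the normalization imposed there: they vanish when $g_{|z^c|}=1$.

**Proof of (1).** By definition, $u(\mathcal D,\lambda,\mu)$ is the quotient of $U$ by the elements $w_\alpha=z_\alpha-\varphi_\mu(z_\alpha)$. Here Proposition 8 identifies $I_J$ with the Serre ideal on non-exceptional components.

If $\chi_\alpha^{N_\alpha}=\varepsilon$, then $w_\alpha$ is central by Lemmas 5 and 6. Otherwise $w_\alpha=z_\alpha$, which commutes with each generator up to a scalar. The $w_\alpha$ generate $\ker\varphi_\mu$ as an ideal of $Z\Gamma$. So the ideal they generate in $U$ is the Hopf ideal
$$U\ker\varphi_\mu=\bigoplus_bx^b\ker\varphi_\mu .$$
The quotient is a Hopf algebra with basis $\{x^bg\}$, so it has the stated dimension. It is generated by $\Gamma$ and the skew-primitive elements $x_i$. Hence it is pointed with group $\Gamma$ [Mo, 5.5.1]. ∎

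## 6. Proof of part (2)

**Proposition 7.** *Let $A$ be as in part (2), and let $(p_i)$ be any independent family in $A$. Then the types $(g_i,\chi_i)$ form a datum $\mathcal D$, and the subalgebra $A'$ generated by $\Gamma$ and the $p_i$ is isomorphic to some $u(\mathcal D,\lambda,\mu)$.*

*Proof.* By (3), the Nichols algebra of the family is finite-dimensional. Proposition 2 then gives a datum $\mathcal D$. Each $N_i$ is a divisor of $|\Gamma|$ greater than 1, so $N_i\ge11$.

*Serre and linking relations.* Fix $i\ne j$. The element $s=(\operatorname{ad}p_i)^{1-a_{ij}}p_j$ has type $(g_\gamma,\chi_\gamma)$, where $\gamma=(1-a_{ij})\alpha_i+\alpha_j$. We have
$$\tilde q(\alpha_i,\gamma)=q_{ii}^{2-a_{ij}},\qquad q(\gamma,\gamma)=q_{ii}^{1-a_{ij}}q_{jj}.$$

Suppose that $(p_i,s)$ is an independent family. Then it too is of finite Cartan type, so $q_{ii}^{2-a_{ij}}=q_{ii}^{-n}$ with $0\le n\le3$. This is impossible, since $2\le2-a_{ij}+n\le8<N_i$.

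Hence $s-cp_i\in k\Gamma$ for some scalar $c$. If $c\ne0$, then $s$ and $p_i$ have the same type. This gives $q_{ii}^{2-a_{ij}}=q_{ii}^2$, so $a_{ij}=0$ and $g_ig_j=g_i$, contradicting $q_{jj}\ne1$. Therefore $s\in k\Gamma$. So $s$ is a multiple of $1-g_\gamma$, and it is zero unless $\chi_\gamma=\varepsilon$.

For $i\nsim j$ this is a linking relation, where we take $\lambda_{ij}=0$ if $s=0$. For $i\sim j$ we have $\chi_\gamma(g_\gamma)=\zeta^{2e}$, where $e=d_i+d_j-d_ia_{ij}$ lies between 2 and 7. So $\chi_\gamma\ne\varepsilon$, and $s=0$.

No component is exceptional. By Proposition 8 we obtain a surjective Hopf algebra map $\psi\colon U(\mathcal D,\lambda)\to A'$.

*Root vector relations.* We show that $\psi(z)\in k\Gamma$ for homogeneous $z\in Z$, by induction on $\gamma=|z|$. For $\gamma\neq0$, the induction hypothesis gives
$$\Delta\psi(z)-g_\gamma\otimes\psi(z)-\psi(z)\otimes1\in k\Gamma\otimes k\Gamma .$$
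So $\psi(z)\in A_1$, and its class in $A_1/A_0\subseteq\operatorname{gr}A$ has type $(g_\gamma,\chi_\gamma)$. By (8), $\chi_\gamma(g_\gamma)=1$. A nonzero class would therefore generate an infinite-dimensional Nichols algebra in $\operatorname{gr}A$. Hence $\psi(z)\in k\Gamma$.

Thus $\psi|_{Z\Gamma}$ is a retraction, and it equals some $\varphi_\mu$ by Lemma 6. So $\psi$ induces a surjection $u(\mathcal D,\lambda,\mu)\to A'$. By (3), Proposition 2(a) and part (1),
$$\dim A'\ge|\Gamma|\prod_{\alpha\in\Phi^+} N_\alpha=\dim u(\mathcal D,\lambda,\mu).$$
The surjection is therefore an isomorphism. ∎

**Proof of (2).** Choose an independent family such that the classes $\bar p_ig$ form a basis of $A_1/A_0$. By Proposition 7, it suffices to prove $\dim A'=\dim A$.

The graded Hopf algebra $A^\vee=(\operatorname{gr}A)^*$ has degree zero part $k\widehat\Gamma$. So it is pointed with group $\widehat\Gamma$, and it satisfies the hypothesis of part (2). By the definition of the coradical filtration, the coproduct components
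$$(\operatorname{gr}A)_n\to(\operatorname{gr}A)_{n-1}\otimes(\operatorname{gr}A)_1\qquad(n\geq1)$$
are injective. Dually, $A^\vee$ is generated in degrees 0 and 1.

Define $p_i^*\in A^\vee$, of degree one, by $p_i^*(\bar p_jg)=\delta_{ij}$. Evaluation on the basis gives
$$\Delta p_i^*=\chi_i\otimes p_i^*+p_i^*\otimes\varepsilon,\qquad \eta\,p_i^*\eta^{-1}=\eta(g_i)\,p_i^*\quad(\eta\in\widehat\Gamma),$$
and the $p_i^*\eta$ form a basis in degree one. So $(p_i^*)$ is an independent family which, together with $\widehat\Gamma$, generates all of $A^\vee$.

Its braiding matrix is the transpose of $(q_{ij})$, so it has the same Cartan matrix and the same orders $N_i$. Applying Proposition 7 to both $A^\vee$ and $A$ gives
$$\dim A=\dim A^\vee=|\Gamma|\prod_{\alpha\in\Phi^+}N_\alpha=\dim A'.\qquad∎$$

## 7. When the Serre relations suffice

This section uses only §§2–4. In [AS, Theorem 2.6] the Serre presentation of $R_J$ is taken from the literature. We prove it here, since it has exceptions.

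**Proposition 8.** *If $J$ is not exceptional, then $I_J$ is generated by the Serre elements.*

*Proof.* Let $S=\mathcal O\langle E_j\rangle/(s_{jl})_{j\ne l}$. Then $U^+_{\mathcal O}$ is $S$ modulo its torsion, so it suffices to show that $S$ is torsion-free.

Fix $i$. Let $M$ be the free $\mathcal O$-algebra on symbols $y_{j,m}$ of degree $\alpha_j+m\alpha_i$, for $j\ne i$ and $0\le m\le-a_{ij}$. Comparing presentations shows that $\mathcal O\langle E_j\rangle/(s_{ij})_{j\ne i}$ is the Ore extension $M[E_i]$. In it, $e=\operatorname{ad}E_i$ acts by $ey_{j,m}=y_{j,m+1}$, with $y_{j,1-a_{ij}}=0$.

The remaining Serre elements $s_{jl}$ ($j\ne i$) have degree at most one in $E_i$ and are killed by $\partial_i'$. So they lie in $M$. Let $P$ be the ideal of $M$ generated by all the $e^ms_{jl}$. Then
$$S=\bigoplus_{n\ge0}(M/P)E_i^n. \tag{11}$$

Let $\kappa$ act on $M_\gamma$ by $v^{(\alpha_i,\gamma)}$. By (1), $\partial_ie-v_i^2e\partial_i=1-\kappa^2$. So $e$, $\kappa$ and $f=\kappa^{-1}\partial_i/(v_i-v_i^{-1})$ make $M\otimes k(v)$ the tensor algebra of a finite-dimensional $U_{v_i}(\mathfrak{sl}_2)$-module. The divided powers of $e$ and $f$ preserve the $\mathcal O$-span of the $y_{j,m}$, because $-a_{ij}<N$. By their coproduct formulas they preserve $M$.

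Each $s=s_{jl}$ with $j\ne i$ is killed by $f$. So it is either zero or a lowest weight vector of weight $-n$, where
$$n=|a_{ij}|+|a_{il}|+a_{ij}a_{jl}\quad(l\ne i),\qquad n=|a_{ij}|+a_{ij}a_{ji}-2\quad(l=i).$$
The Dynkin diagram is a tree with at most one multiple edge. Hence $n\le4$ always, and $n\le2$ in the simply laced types and in type $B_2$. Since $J$ is not exceptional, $n<N$.

It follows that the $\mathcal O$-span of the $e^ms$ equals that of the divided powers $e^{(m)}s$, $0\le m\le n$. This span is stable under all divided powers of $e$ and $f$, and therefore so is $P$.

On an integrable $U_{v_i}(\mathfrak{sl}_2)$-module, Lusztig's symmetry exchanges opposite weight spaces. Both it and its inverse are $\mathbb Z[v^{\pm1}]$-combinations of products of divided powers [L, 5.2]. It therefore induces isomorphisms of $\mathcal O$-modules
$$(M/P)_\gamma\cong(M/P)_{s_i\gamma}.$$

Now suppose that $S_\gamma$ has torsion, with $\gamma$ of minimal height. Then $\gamma\ne0$, and we can choose $i$ with $(\gamma,\alpha_i)>0$. By (11) and minimality, $(M/P)_\gamma$ has torsion. Then so does $(M/P)_{s_i\gamma}\subseteq S_{s_i\gamma}$. But $s_i\gamma$ has smaller height, a contradiction. ∎

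This completes the proof of the Theorem. Finally we show that the correction in §1 cannot be avoided.

**Proposition 9.** *Let $\mathcal D$ be connected and exceptional. If only the Serre relations and $x_\alpha^3=0$ are imposed on the $x_i$, then $\dim u(\mathcal D,0,0)>3^{|\Phi^+|}|\Gamma|$.*

*Proof.* Form $M$ and $P$ as above, but over $k$ with $v=\zeta$. By (2), $E_i^3$ is central in $M[E_i]$, and so $e^3=0$.

The diagram contains a subdiagram of type $C_3$ or $B_3$, which we number $1,2,3$. We choose a vertex $i$ and a degree $\gamma$ such that $x_i^3=0$ is the only root vector relation of degree $\le\gamma$. By (11), $(M/P)_\gamma$ then embeds in $u(\mathcal D,0,0)$.

Under the surjection $u(\mathcal D,0,0)\to\mathfrak B\#k\Gamma$, this space maps to $L_\gamma$, with $L$ as in Lemma 1. By Lemmas 1 and 4, $\dim L_\gamma$ is the number of ways to write $\gamma$ as a sum of positive roots other than $\alpha_i$, each used at most twice.

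*Type $C_3$* ($a_{23}=-2$). Take $i=2$ and $\gamma=\alpha_1+3\alpha_2+\alpha_3$. Then $M_\gamma$ has basis $y_{1,1}y_{3,2}$, $y_{3,2}y_{1,1}$, and $P_\gamma$ is spanned by $e^3s_{13}=0$. So $\dim(M/P)_\gamma=2$. The only decomposition of $\gamma$ is $(\alpha_1+\alpha_2)+(2\alpha_2+\alpha_3)$, so $\dim L_\gamma=1$.

*Type $B_3$* ($a_{32}=-2$). Take $i=3$ and $\gamma=\alpha_1+2\alpha_2+3\alpha_3$. The six orderings of $y_{1,0},y_{2,1},y_{2,2}$ form a basis of $M_\gamma$. The space $P_\gamma$ is spanned by $y_{1,0}(e^2s_{23})$, $(e^2s_{23})y_{1,0}$ and $e^3s_{21}=0$. So $\dim(M/P)_\gamma\ge4$. The decompositions of $\gamma$ use $\alpha_2+\alpha_3$ and $\alpha_2+2\alpha_3$, with $\alpha_1$ either separate or added to one of them. So $\dim L_\gamma=3$.

In both cases the surjection onto $\mathfrak B\#k\Gamma$, which has dimension $3^{|\Phi^+|}|\Gamma|$, has a nonzero kernel. ∎

Such data exist: take $\Gamma=(\mathbb Z/3)^\theta$ with basis $(g_i)$, and $\chi_j(g_i)=\zeta^{d_ia_{ij}}$ with $\zeta$ of order 3.
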